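# Commuting-kernel closure and exact steady states for nonlinear Langevin systems with time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of overdamped Langevin systems with a discrete time delay, whose Fokker-Planck description is an infinite hierarchy. The force-linearization closure (FLC) truncates this hierarchy using the exact solution for linear forces. We solve the steady state exactly for an infinite-dimensional class of *nonlinear* forces, at every delay and noise strength. These forces are logarithmic derivatives of kernels that commute with a Schrödinger operator, and the symmetric kernels give precisely the time-reversible steady states. The class contains the linear systems, periodic and bistable systems, and nonlinear feedback through the displacement over one delay time. For other forces the construction yields a closure with an exact error formula. For a particle in a sinusoidal or double-well potential with linear feedback of strength $k$ and delay $\tau$, we prove that the density has error $O(k^2\tau^{7/2})$, whereas the FLC error is of exact order $k\tau$ at small delay.

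## I. Introduction

Feedback loops in colloidal experiments, lasers and gene networks respond with a lag and operate under noise. A standard model is an overdamped Langevin equation (LE) with one discrete delay. Since this process is not Markovian, the Fokker-Planck equation (FPE) for its one-time density involves the two-time density, and so on without end [1,2].

The steady state is known for linear forces [3] and for models that a change of variables makes linear [4]. Loos and Klapp [5] used the linear solution to close the first FPE of nonlinear systems. They tested this force-linearization closure numerically for a washboard and a double-well potential.

Later work produced an approximate two-time density for large delays [6], a representation through higher-dimensional diffusions [7], and a numerical matrix method [8]. Boltzmann steady states were found for underdamped processes whose noise is matched to a linear delay term [9]. For overdamped motion with white noise and nonlinear feedback, even the mean heat rate has been accessible only through simulation and limiting cases [10].

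Here we enlarge the solvable class on which the closure rests. There are three results.

1. If the force is the logarithmic derivative of a kernel commuting with a Schrödinger operator, the steady-state law of the whole history is explicit (Theorem 1).
2. A steady state is time-reversible exactly when such a kernel exists and is symmetric (Theorem 2).
3. For the two models of Ref. [5], the resulting closure reduces the error from order $k\tau$ to $O(k^2\tau^{7/2})$ (Theorem 3).

Several ingredients come from other settings. Kernels of this kind and the associated drifts appear in the intertwining of Markov diffusions [11,12]. The path measures we use are those of Bernstein (reciprocal) processes [13]. Comparing forward and reversed paths is standard in stochastic thermodynamics, including systems with delay [14]. To our knowledge, these ideas have not previously been combined to solve a delay equation.

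Section II develops the theory, Sec. III gives applications, and Sec. IV treats correlations. Three appendices contain the longer proofs.

## II. Theoretical framework

### A. Delayed Langevin and Fokker-Planck equation

With unit friction coefficient, the LE reads

$$d\chi(t)=F(\chi(t),\chi(t-\tau))\,dt+dB(t),\tag{1}$$

where $B$ is a Brownian motion with variance $2Dt$. We assume that $F$ is smooth and that solutions do not explode.

The history $\chi_t(s)=\chi(t+s)$, $s\in[-\tau,0]$, is a Markov process with semigroup $P_t$. A steady state is an invariant probability measure $\mu$, and $\mu(\psi)$ denotes the average of $\psi$. For a history $\phi$ we write

$$x=\phi(0),\qquad y=\phi(-\tau),\qquad \Delta=x-y.$$

In periodic or translation-invariant problems we identify paths that differ by a symmetry shift, and all functions introduced below must share this invariance. We speak of a *ring* if they are periodic in $x$ and $y$ separately.

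The steady one-time density satisfies [1,2]

$$D\rho_1''=(\widehat F\rho_1)',\qquad \widehat F(x)=\int F(x,y)\,\rho_c(y|x)\,dy,\tag{2}$$

where $\rho_c$ is the conditional density of the delayed position. A closure is a choice of $\rho_c$.

### B. Earlier approaches to the one-time density

Consider the force

$$F(x,y)=-V'(x)-k(x-y),\qquad k\ge0.\tag{3}$$

Perturbation theory (PT) [2] takes $\rho_c$ from the system with $k=0$. The FLC takes it from the system linearized at the minimum $x_0$ of the well containing $x$. This gives [5]

$$\rho_1^{\rm FLC}\propto\exp\Big\{-\frac1D\Big[V(x)+\frac k2(1-d)(x-x_0)^2\Big]\Big\}.\tag{4}$$

Here $d$ is the correlation coefficient of the linearized system at lag $\tau$. It satisfies $1-d=a\tau+O(\tau^2)$, with $a=V''(x_0)$. Thus PT omits the feedback from $\rho_c$, and the FLC omits the nonlinearity.

### C. Commuting-kernel closure

#### 1. Kernel representation of the force

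Every force can be written as

$$F(x,y)=2D\,\partial_x\ln h(x,y)\tag{5}$$

with a smooth kernel $h>0$, unique up to a factor depending on $y$. The transposed kernel $h^*(x,y)=h(y,x)$ defines a *dual* LE, which we also assume does not explode. For symmetric $h$ the two equations coincide.

Choose a continuous function $Q$, set $H=-D\partial^2+Q$, and define the *defect*

$$S(x,y)=\frac{H_xh-H_yh}{h}=Q(x)-Q(y)-D\,\frac{h_{xx}-h_{yy}}{h}.\tag{6}$$

We call $h$ a *commuting kernel* if $S\equiv0$ for some $Q$.

Let $\mathcal W$ be the measure of Brownian paths with Lebesgue-distributed starting point. It is invariant under time reversal. On histories, define

$$\nu(d\phi)=h(x,y)\exp\Big[-\int_{-\tau}^0Q(\phi(s))\,ds\Big]\mathcal W(d\phi).\tag{7}$$

Whenever the total mass $Z$ is finite, we normalize $\nu$ by it.

Let $\mathbb P_T$ be the path measure on $[-\tau,T]$ obtained by starting Eq. (1) from $\nu$. Let $\mathbb P_T^*$ be the time reversal of the corresponding measure for $h^*$. Under $\mathbb P_T^*$, the *final* history $\chi_T$ has law $\nu$.

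**Lemma.** For all $T>0$,

$$d\mathbb P_T=\exp\Big[\int_0^TS(\chi(t),\chi(t-\tau))\,dt\Big]\,d\mathbb P_T^*.\tag{8}$$

*Proof.* First let $T<\tau$, and put $u(t)=\chi(t)$ and $v(t)=\chi(t-\tau)$ for $0\le t\le T$. These two pieces of path are separated by a time gap $\tau-T$. Under $\mathcal W$, their joint measure has a positive density with respect to $\mathcal W\otimes\mathcal W$, namely the heat kernel across the gap. We may therefore compute stochastic integrals as if $(u,v)$ were a planar Brownian motion.

Put $\ell=\ln h$. The Girsanov factor $M$ of Eq. (1) satisfies

$$\ln M=\int_0^T\ell_x\,du-D\int_0^T\ell_x^2\,dt=\int_0^T\ell_x\circ du-D\int_0^T\frac{h_{xx}}h\,dt,$$

with all functions evaluated at $(u,v)$. Stratonovich integrals change sign under time reversal, so the factor of the reversed dual equation satisfies

$$\ln M^*=-\int_0^T\ell_y\circ dv-D\int_0^T\frac{h_{yy}}h\,dt.$$

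The chain rule gives

$$\frac M{M^*}=\frac{h(u(T),v(T))}{h(u(0),v(0))}\exp\Big[-D\int_0^T\frac{h_{xx}-h_{yy}}h\,dt\Big].$$

By Eq. (7), the ratio of the weights of $\chi_0$ and $\chi_T$ is

$$\frac{h(u(0),v(0))}{h(u(T),v(T))}\exp\int_0^T[Q(u)-Q(v)]\,dt.$$

The product of these two ratios is Eq. (8). Both ratios are multiplicative over consecutive time intervals, so the identity extends to all $T$. ∎

#### 2. Analytical solution for commuting kernels

Let $G_t(x,y)$ be the Feynman-Kac kernel of $e^{-tH}$.

**Theorem 1.** Suppose $S\equiv0$ and $Z<\infty$. Then $\nu$ is the unique steady state of Eq. (1), and it is approached in total variation from every history. For $0=t_0<\dots<t_n=\tau$, the positions $x_j=\chi(t-t_j)$ have joint density

$$\frac1Z\,h(x_0,x_n)\prod_{j=1}^nG_{t_j-t_{j-1}}(x_{j-1},x_j).\tag{9}$$

In particular,

$$\rho_2(x,y)=\frac{h(x,y)\,G_\tau(x,y)}Z,\qquad \rho_1(x)=\int\rho_2(x,y)\,dy.\tag{10}$$

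*Proof.* By the Lemma, $\mathbb P_T=\mathbb P_T^*$. Hence $\chi_T$ has law $\nu$ for every $T$.

For $t>\tau$, Girsanov's theorem shows that every transition law $P_t(\phi,\cdot)$ is equivalent to $\mathcal W$. By Doob's theorem [15], mutually equivalent transition laws admit at most one invariant probability, and converge to it in total variation if it exists. Equation (9) is the Feynman-Kac formula applied to Eq. (7). ∎

On longer time windows, the stationary path law is $\nu$ times the Girsanov factor, which fixes all higher densities of the hierarchy. The proof also holds in any dimension if $F=2D\nabla_x\ln h$, with Laplacians in Eq. (6).

The condition $H_xh=H_yh$ is linear in $h$ and does not involve $\tau$. Any function of $H$ with a smooth positive kernel satisfies it. On a ring, for example, every smooth $Q$ and every $\theta>0$ give the solvable system

$$F=2D\,\partial_x\ln G_\theta(x,y),\qquad \rho_1(x)\propto G_{\tau+\theta}(x,x).\tag{11}$$

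This is the thermal density of a quantum particle at inverse temperature $\tau+\theta$.

The symmetric kernels have an intrinsic characterization, proved in Appendix A.

**Theorem 2.** Suppose Eq. (1) has a steady state on the real line. The stationary process is invariant under time reversal if and only if $F$ has a symmetric commuting kernel.

#### 3. Closure for general forces

For any pair $(h,Q)$ with $Z<\infty$, we close Eq. (2) by

$$\rho_c^{\rm CK}(y|x)=\frac{h(x,y)\,G_\tau(x,y)}{\int h(x,z)\,G_\tau(x,z)\,dz}.\tag{12}$$

We call this the commuting-kernel (CK) closure. At zero current it gives $\rho_1^{\rm CK}\propto\exp(\int^x\widehat F^{\rm CK}/D)$. It requires only a one-dimensional Schrödinger problem.

Its error is controlled by the defect. Insert

$$e^{\int_0^TS}=1+\int_0^TS(\chi_t)\,e^{\int_t^TS}\,dt$$

into Eq. (8). The restriction of $\mathbb P^*_T$ to $[t-\tau,T]$ is a shifted copy of $\mathbb P^*_{T-t}$. A second use of Eq. (8) therefore gives

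$$\nu(P_T\psi)-\nu(\psi)=\int_0^T\nu(S\,P_t\psi)\,dt,\tag{13}$$

provided the integrals converge absolutely. Taking $\psi=1$ shows that $\nu(S)=0$.

As in Stein's method, for a bounded continuous $f$ let $g$ solve

$$Dg''+\widehat F^{\rm CK}g'=f-\langle f\rangle_{\rm CK},$$

and put $\psi=(\widehat F^{\rm CK}-F)\,g'(x)$. Stationarity gives $\mu(Dg''+Fg')=0$, so $\mu(f)-\langle f\rangle_{\rm CK}=\mu(\psi)$. Equation (12) gives $\nu(\psi)=0$. Whenever $\nu(P_T\psi)\to\mu(\psi)$, it follows that

$$\int f\,(\rho_1-\rho_1^{\rm CK})\,dx=\int_0^\infty\nu(S\,P_t\psi)\,dt.\tag{14}$$

On a ring, $g'$ is bounded and $P_t\psi$ converges uniformly and exponentially (Appendix B). Hence, at any delay and feedback strength,

$$\|\rho_1-\rho_1^{\rm CK}\|_{L^1}\le C\,\nu(|S|),$$

where $C$ depends only on $\sup|F|$, $D$, $\tau$ and the period.

## III. Applications

### A. Linear delay force

For the force (3) we choose

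$$h=\exp\Big[-\frac{V(x)+V(y)+k\Delta^2/2}{2D}\Big],\qquad Q=\frac{V'^2}{4D}+\frac{kV}D-\frac{V''}{2(1+k\tau)}.\tag{15}$$

Substituting into Eq. (6) and using the remainder formula of the trapezoidal rule gives

$$S=-\frac k{2D}\int_y^x(z-y)(x-z)V'''(z)\,dz+\frac{k\tau\,[V''(x)-V''(y)]}{2(1+k\tau)}.\tag{16}$$

The closure is thus exact for $k=0$ and for quadratic $V$.

As a check, let $V=ax^2/2$, and define $\omega^2=a^2+2ak$ and $\tanh(\omega\theta/2)=a/\omega$. Then $h$ is proportional to the oscillator kernel $G_\theta$, and Eq. (11) gives

$$\langle x^2\rangle=\frac D\omega\coth\frac{\omega(\tau+\theta)}2=D\,\frac{1-(k/\omega)\sinh\omega\tau}{a+k-k\cosh\omega\tau}.\tag{17}$$

This is the result of Küchler and Mensch [3].

For anharmonic $V$ and $k>0$, no choice removes the defect. Indeed, replacing $V(y)$ in $h$ by any function $W(y)$ gives $\partial_x\partial_yS=k[V''(x)-W''(y)]/2D\not\equiv0$. The coefficient of $V''$ in Eq. (15) is chosen so that the leading part of $S$ is a third Hermite polynomial in $\Delta$. Its orthogonality to polynomials of lower degree leads to the next result, proved in Appendix C.

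**Theorem 3.** Let $V$ be either potential of Ref. [5],

$$V=-\tfrac12V_0\cos x\qquad\text{or}\qquad V=V_0(x^4-2x^2),\qquad V_0>0.$$

In the first case, densities refer to one period. Fix $D,k_0,\tau_0>0$ with $k_0\tau_0\le1/2$. There is a constant $C$ such that, for $0\le k\le k_0$ and $0<\tau\le\tau_0$,

$$\|\rho_1-\rho_1^{\rm CK}\|_{L^1}\le C\,k^2\tau^{7/2}.\tag{18}$$

In contrast, for every fixed $k>0$,

$$\lim_{\tau\to0}\frac{\|\rho_1-\rho_1^{\rm FLC}\|_{L^1}}{k\tau}=\frac{\langle|R-\langle R\rangle_0|\rangle_0}{D}>0.\tag{19}$$

Here $R=V-a(x-x_0)^2/2$ in each well, and $\langle\cdot\rangle_0$ is the average over $\rho_0\propto e^{-V/D}$.

The bound covers both small delay at any fixed feedback strength and weak feedback at any fixed delay.

PT misses this order already for a harmonic potential, even with the exact unperturbed propagator. Its effective stiffness $a+k(1-e^{-a\tau})$ exceeds the exact value $D/\langle x^2\rangle$ by $a^2k^2\tau^3/6+O(\tau^4)$.

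### B. Periodic static potential

With periodic feedback, the washboard becomes exactly solvable. On a ring of length $4\pi$, let $\kappa>0$ and

$$F=-\frac{V_0}2\sin\frac{x+y}2-2\kappa\sin\frac{x-y}2.\tag{20}$$

A particle at rest feels $F(x,x)=-V'(x)$, with $V=-\frac12V_0\cos x$. Take

$$h=\exp\Big[\frac{V_0}{2D}\cos\frac{x+y}2+\frac{2\kappa}D\cos\frac{x-y}2\Big],$$

a type of kernel familiar from the theory of Mathieu functions [16]. Differentiation gives

$$D\,\frac{h_{xx}-h_{yy}}h=\frac{\kappa V_0}{2D}(\cos y-\cos x).$$

Theorem 1 therefore applies with the Mathieu operator $H=-D\partial^2+\kappa V/D$, for all $\tau$, $\kappa$ and $D$.

As $\tau\to\infty$, $\rho_1$ tends to the squared ground state of $H$. Letting $D\to0$ afterwards, the standard WKB exponent gives the effective barrier

$$D\ln\frac{\rho_1(0)}{\rho_1(\pi)}\to\int_0^\pi\sqrt{4\kappa[V(x)-V(0)]}\,dx=4\sqrt{\kappa V_0}.$$

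In the same limits, the FLC gives $-\int_0^\pi F(x,d\cdot x)\,\mathrm dx$, with $d=(2\sqrt\kappa-\sqrt{V_0})/(2\sqrt\kappa+\sqrt{V_0})$. For $\kappa\gg V_0$ this is asymptotic to $(\pi^2/2)\sqrt{\kappa V_0}$. The FLC then misses the density at the barrier by a factor exponential in $1/D$.

### C. Bistable static potential

Let $V$ be the quartic double well. Let $\zeta$ be its slowest relaxation mode,

$$D\zeta''-V'\zeta'=-\lambda\zeta,\qquad\langle\zeta^2\rangle_0=1.$$

This function is bounded, by intrinsic ultracontractivity [17]. So is $\zeta'$, because $D\rho_0\zeta'=\lambda\int_x^\infty\zeta\rho_0$. For $|\epsilon|\sup\zeta^2<1$, consider

$$F=-V'(x)+\frac{2D\epsilon\,\zeta'(x)\zeta(y)}{1+\epsilon\,\zeta(x)\zeta(y)}.\tag{21}$$

The feedback is bounded. It favors the previously occupied well if $\epsilon>0$, and the other well if $\epsilon<0$.

The kernel is $h=e^{-[V(x)+V(y)]/2D}[1+\epsilon\zeta(x)\zeta(y)]$. Each of its two terms is proportional to an eigenprojection of $H$, with $Q=V'^2/4D-V''/2$. Hence $S=0$, and for every delay

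$$\rho_1(x)=\rho_0(x)\,\frac{1+\epsilon e^{-\lambda\tau}\zeta(x)^2}{1+\epsilon e^{-\lambda\tau}}.\tag{22}$$

### D. Displacement feedback and heat production

Let $F=-\nabla U(x-y)$ in any dimension, with $\nabla U$ bounded. Then $h=e^{-U(x-y)/2D}$ commutes with the Laplacian, so we may take $Q=0$. By Theorem 1, the displacement over one delay time has the density

$$p(\Delta)\propto\exp\Big[-\frac{|\Delta|^2}{4D\tau}-\frac{U(\Delta)}{2D}\Big].\tag{23}$$

Given $\Delta$, the history is a Brownian bridge. Itô's formula and one integration by parts give the mean heat rate

$$\langle F\circ\dot\chi\rangle=\big\langle|\nabla U|^2-D\nabla^2U\big\rangle_p=\frac12\Big\langle|\nabla U|^2-\frac{\Delta\cdot\nabla U}\tau\Big\rangle_p.\tag{24}$$

For the repulsive feedback $U=U_0e^{-|\Delta|^2/2b^2}$, this reduces the heat rate simulated by Kopp and Klapp [10] to quadratures. The maximum of $p$ leaves the origin when $U_0\tau>b^2$. It then lies at $|\Delta|^2=2b^2\ln(U_0\tau/b^2)$, in agreement with their deterministic threshold and speed [18].

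## IV. Spatial autocorrelation function

Equation (9) also determines correlations up to lag $\tau$. On a ring, a symmetric commuting kernel and $H$ have a common eigenbasis, with eigenvalues $h_n$ and $E_n$. For an observable $f$ with matrix elements $f_{nm}$, and $0\le z\le\tau$,

$$\langle f(\chi(t))f(\chi(t-z))\rangle=\frac1Z\sum_{n,m}h_n\,e^{-(\tau-z)E_n-zE_m}|f_{nm}|^2.\tag{25}$$

As $\tau\to\infty$, the covariance at lag $\tau$ tends to $\sum_{n\ge1}(h_n/h_0)|f_{n0}|^2$. This is an exact nonlinear counterpart of the persistent correlations discussed in Ref. [5].

For the bistable system (21), Eq. (9) gives

$$\langle\zeta(\chi(t))\zeta(\chi(t-z))\rangle=\frac{e^{-\lambda z}+\epsilon\,e^{-\lambda(\tau-z)}J(z)}{1+\epsilon e^{-\lambda\tau}},$$

where $J(z)$ is the stationary average of $\zeta^2(\chi(0))\,\zeta^2(\chi(z))$ without feedback. Replacing $\zeta$ by $\pm1$ gives $J=1$. This is the two-exponential form that Tsimring and Pikovsky found for a two-state model [19].

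## V. Conclusion

Linear delay systems are the harmonic case of a much larger solvable class. For every force in this class, a one-particle Schrödinger problem gives the full steady state. Outside the class, the same construction closes the first FPE with an error governed by the defect $S$.

The linear delay force in an anharmonic potential remains outside the solvable class. The constant in Eq. (18) is not explicit and depends on the barrier height, and the bound does not cover $k\tau>1/2$. We have not tested the closure by simulation. Escape rates and long-time diffusion coefficients involve lags beyond $\tau$ and are left open.

## Appendix A: Proof of Theorem 2

*Sufficiency.* By the Lemma, the $\sigma$-finite measure $\nu$ is invariant. Both $\nu$ and the steady state $\mu$ are equivalent to $\mathcal W$, so there is a set $E$ with $\nu(E)<\infty$ and $\mu(E)>0$. Doob's theorem and Fatou's lemma give

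$$\nu(E)=\lim_{t\to\infty}\int P_t(\phi,E)\,\nu(d\phi)\ge Z\mu(E).$$

Thus $Z<\infty$, and Theorem 1 applies. Since $h=h^*$, the identity $\mathbb P_T=\mathbb P^*_T$ is reversibility.

*Necessity.* Write $\mu=\varrho\,\mathcal W$ with $\varrho>0$. Take $T<\tau$, and $u,v$ as in the Lemma. The logarithmic ratio of the Girsanov factors of a path and its reversal is

$$\Lambda=\frac1{2D}\int_0^T\big[F(u,v)\circ du+F(v,u)\circ dv\big]-\int_0^Tr(u,v)\,dt,$$

where $r(x,y)=q(x,y)-q(y,x)$ and $q=F^2/4D+\partial_xF/2$. Reversibility implies $\Lambda=\ln\varrho(\chi_T)-\ln\varrho(\chi_0)$ almost everywhere.

Let $\xi,\eta$ be smooth with compact support in $(0,T)$. Adding $\xi$ to $u$ leaves $\chi_0$ unchanged, and adding $\eta$ to $v$ leaves $\chi_T$ unchanged. These shifts preserve null sets by the Cameron-Martin theorem. Therefore, almost everywhere,

$$\Lambda(u+\xi,v+\eta)-\Lambda(u+\xi,v)-\Lambda(u,v+\eta)+\Lambda(u,v)=0.$$

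The left side consists of Stratonovich and time integrals with smooth coefficients along a planar Brownian motion. By the Stroock-Varadhan theorem [20], applied after a spatial cutoff, every smooth path together with the value of these integrals lies in the support of their joint law. The identity thus holds for all smooth $u,v$.

Differentiating in the amplitudes of $\xi$ and $\eta$ gives

$$\int_0^T\xi\,\big[\beta\dot\eta+(\beta_y\dot v-r_{xy})\eta\big]dt=0,\qquad \beta=\frac{\partial_x[F(y,x)]-\partial_yF(x,y)}{2D}.$$

The bracket must vanish pointwise. Since $\eta$ and $\dot\eta$ can be prescribed independently at a point, $\beta\equiv0$ and $r_{xy}\equiv0$.

The first identity makes $F(x,y)\,dx+F(y,x)\,dy$ exact, say $2D\,d\ln h$. This form is invariant under exchange of $x$ and $y$, so $h$ is symmetric and $r=D(h_{xx}-h_{yy})/h$. The second identity and the antisymmetry of $r$ give $r=Q(x)-Q(y)$. Hence $S=0$. ∎

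## Appendix B: Uniform relaxation

All constants are uniform in the parameter range of Theorem 3. Let $|\phi|$ denote the supremum norm for the double well, and $\operatorname{osc}\phi=\max\phi-\min\phi$ for the washboard.

**Moments.** For every $p\ge1$,

$$(\mathbb E|\chi_t|^p)^{1/p}\le Ce^{-ct}|\phi|+C_p.\tag{B1}$$

For the washboard, let $o_n$ be the maximum of $|\chi_t|$ over $n\tau\le t\le(n+1)\tau$. Integrating the LE and using $k\tau\le1/2$ gives

$$o_0\le|\phi|+\tfrac12o_0+\eta_0,\qquad o_n\le\tfrac12\max(o_{n-1},o_n)+\eta_n.$$

Here $\eta_n$ is $\tau\sup|V'|$ plus the oscillation of $B$ over an interval of length at most $2\tau$. Thus $o_0\le2|\phi|+2\eta_0$ and $o_n\le o_{n-1}/2+2\eta_n$, which proves (B1).

For the double well, let $d\xi=-\xi\,dt+dB$, with $\xi=0$ for $t\le0$, and put $z=\chi-\xi$. The cubic growth of $V'$ and Young's inequality give

$$\frac{d|z|}{dt}\le-(1+k_0e^{\tau_0})|z|+k_0|z(t-\tau)|+\eta(t),$$

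where $\eta(t)=C(1+|\xi(t)|^3+|\xi(t-\tau)|)$. By comparison,

$$|z(t)|\le e^{-t}|\phi|+\int_0^te^{-(t-s)}\eta(s)\,ds,$$

and (B1) follows.

**Overlap.** Fix $T\ge1+\tau_0$ and a bound on $|\phi|$. In the periodic case, shift $\phi(0)$ into one period. The path $\phi(0)(1-t)_++B(t)$ has a final history whose law $\pi$ is independent of $\phi$.

By Girsanov's theorem, the relative entropy of $\pi$ with respect to $P_T(\phi,\cdot)$ is at most $1/4D$ times the expected integral of the squared drift difference along this path. This is bounded by a constant $K$. Markov's inequality then gives

$$\frac{dP_T(\phi,\cdot)}{d\pi}\ge e^{-3(K+1)}$$

on a set of $\pi$-measure at least $2/3$. Any two such transition laws therefore overlap by at least $e^{-3(K+1)}/3$.

On a ring, $F$ is bounded, so this holds for all histories. Doeblin's argument then gives the uniform convergence used in Sec. II C 3.

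**Relaxation.** Harris' theorem [21] states that a contracting Lyapunov function, together with uniform overlap on its sublevel sets, gives a unique steady state and exponential convergence. Its constants depend only on those in the hypotheses. Here it yields

$$\|P_t(\phi,\cdot)-\mu\|_{\rm TV}\le Ce^{-ct}(1+|\phi|).$$

If $|\psi|\le(1+|\phi|)^p$, the Cauchy-Schwarz inequality and (B1) now give

$$|P_t\psi(\phi)-\mu(\psi)|\le C_pe^{-ct/2}(1+|\phi|)^{p+1}.\tag{B2}$$

## Appendix C: Proof of Theorem 3

Put $N(\phi)=1+|\phi|+\tau^{-1/2}\operatorname{osc}\phi$. We write $Y=O(\delta)$ if $|Y|\le C\delta N^p$, with $C$ and $p$ independent of $k$, $\tau$ and the test function $|f|\le1$. For a random quantity generated from a given history or starting point, the bound refers to each $L^q$ norm.

For $t\le\tau$, the LE and (B1) give

$$\sup_{s\le\tau}|\chi(s)-x|=O(\tau^{1/2}),\qquad \mathbb E[\chi(t)-x]=O(\tau),\qquad N(\chi_t)=O(1).\tag{C1}$$

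They also bound $P_\tau N^p$ by a polynomial in $|\phi|$ alone. Hence (B2) implies

$$Y=O(\delta)\quad\Longrightarrow\quad\mu(Y)=O(\delta),\quad\int_0^\infty|P_tY-\mu(Y)|\,dt=O(\delta).\tag{C2}$$

**Step 1: comparison with equilibrium.** Write $X_s=\phi(-s)$. For $k=0$, the measure (7) is the law $\nu_0$ of the reversible diffusion $dX=-V'(X)\,ds+dB$, started from $\rho_0$. By Eq. (15), $d\nu\propto e^{-A}d\nu_0$, where

$$A=\frac{k\Delta^2}{4D}+\int_0^\tau\Big[\frac{kV(X_s)}D+\frac{k\tau V''(X_s)}{2(1+k\tau)}\Big]ds.$$

We have $A\ge-C$ and $A=O(k\tau)$, and all moments of $N$ under $\nu_0$ are bounded. Thus

$$Y=O(\delta)\quad\Longrightarrow\quad\nu(Y)=\nu_0(Y)+O(k\tau\delta).\tag{C3}$$

**Step 2: the closed drift.** Equation (12) gives $\widehat F^{\rm CK}=-V'-km$, with

$$m(x)=\mathbb E_x[\Delta e^{-A}]\big/\mathbb E_x[e^{-A}].$$

By Jensen's inequality, the denominator is at least $e^{-\mathbb E_xA}$.

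For the double well, Itô's formula applied to $X^4$ and $e^{cX^2}$ gives $\mathbb E_xA\le C(1+x^4)$ and $\mathbb E_xe^{c\Delta^2/2}\le Ce^{Cx^2}$. Jensen's inequality under the weight $e^{-A}$ then gives $|m|\le C(1+x^2)$. For the washboard, $m$ is bounded, odd and periodic, so the closed drift carries no current.

Choose $p$ with $\mathbb E_x|A|\le C\tau(1+|x|)^p$. Where $\tau(1+|x|)^p\le1$, the denominator is bounded below and equals $1+O(\tau)$, while the numerator is $\tau V'+O(\tau^{3/2})$. Elsewhere, any polynomially bounded quantity is $O(\tau^{3/2})$. Therefore

$$m=\tau V'+O(\tau^{3/2}),\qquad |m|\le C(1+x^2).\tag{C4}$$

For the double well, the closed drift is uniformly confining by (C4), so

$$g'=\frac1{D\rho_1^{\rm CK}}\int_{-\infty}^x(f-\langle f\rangle_{\rm CK})\,\rho_1^{\rm CK}$$

is uniformly bounded. The periodic solution for the washboard also has bounded $g'$. In both cases the equation for $g$ gives $g''=O(1)$. By (B2), Eq. (14) applies, with

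$$\psi=k(\Delta-m)\,g'(x)=k\Delta\,g'(x)+O(k\tau).$$

**Step 3: orthogonality.** Let $\mathsf H(z)=z^3-6D\tau z$. Expanding Eq. (16) about the midpoint gives

$$S=-\frac k{12D}V'''(x-\Delta/2)\,\mathsf H(\Delta)+O(k\tau^{5/2}).$$

In particular, $S=O(k\tau^{3/2})$.

Under $\nu_0$, given $x$, we have $x-X_s=b_s+sV'(x)+O(\tau^{3/2})$, where $b=-B$. With all derivatives of $V$ evaluated at $x$,

$$S=-\frac k{12D}\Big[V'''\,\mathsf H(b_\tau)+\tau V'V'''\,\mathsf H'(b_\tau)-\tfrac12V''''\,b_\tau\mathsf H(b_\tau)\Big]+O(k\tau^{5/2}).$$

Since $b_\tau$ is Gaussian with variance $2D\tau$, the variables $\mathsf H(b_\tau)$, $\mathsf H'(b_\tau)$ and $b_s\mathsf H(b_\tau)$ have mean zero for $0\le s\le\tau$. Together with (C3), this gives, for any $w(x)=O(1)$,

$$\nu\big(S\,w(x)\big)=O(k\tau^{5/2}),\qquad \nu\big(S\,w(x)(x-X_s)\big)=O(k\tau^{5/2}).\tag{C5}$$

**Step 4: times $t\le\tau$.** At such times the delayed position is the known value $X_{\tau-t}$. By (C1) and $g''=O(1)$,

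$$P_t\psi=k\,g'(x)(x-X_{\tau-t})+O(k\tau).$$

Equation (C5) gives $\nu(SP_t\psi)=O(k^2\tau^{5/2})$. These times contribute $O(k^2\tau^{7/2})$ to Eq. (14). Setting $t=\tau$ also shows that $P_\tau\psi=O(k\tau)$.

**Step 5: times $t\ge\tau$.** Since $\nu(S)=0$, the remaining contribution is $\nu(S\Psi)$, where

$$\Psi=\int_\tau^\infty[P_t\psi-\mu(\psi)]\,dt.$$

By (C2), $\Psi=O(k\tau)$. Splitting the integral at $2\tau$ gives $\Psi=P_\tau\Psi+O(k\tau^2)$.

Let $\bar\phi$ be the constant history with value $x$. On $[0,\tau]$, the drifts generated by $\phi$ and $\bar\phi$ differ by the deterministic function $k[\phi(t-\tau)-x]$. The two path laws have relative entropy

$$I=\frac{k^2}{4D}\int_{-\tau}^0[\phi(s)-x]^2ds=O(\tau^2).$$

Relative entropy bounds the squared Hellinger distance. The Cauchy-Schwarz inequality therefore gives

$$|P_\tau\Psi(\phi)-P_\tau\Psi(\bar\phi)|\le\big\{2I\,[P_\tau\Psi^2(\phi)+P_\tau\Psi^2(\bar\phi)]\big\}^{1/2}=O(k\tau^2).$$

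Thus $\Psi=k\tau\,w(x)+O(k\tau^2)$, with $w=O(1)$. By (C5) and $S=O(k\tau^{3/2})$, we obtain $\nu(S\Psi)=O(k^2\tau^{7/2})$. Taking the supremum over $f$ proves Eq. (18).

**Step 6: the FLC error.** Fix $k>0$ and let $\tau\to0$. By (C4) and dominated convergence,

$$\rho_1^{\rm CK}=\rho_0\Big[1-\frac{k\tau}D\big(V-\langle V\rangle_0\big)\Big]+o(\tau)\quad\text{in }L^1.$$

By Eq. (18), the same expansion holds for $\rho_1$. By Eq. (4), it holds for $\rho_1^{\rm FLC}$ with $V$ in the bracket replaced by $a(x-x_0)^2/2$. Subtracting gives Eq. (19), and the limit is positive because $R$ is not constant. ∎
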